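# Small bodies of constant width: a proof by covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arman, Bondarenko, Nazarov, Prymak and Radchenko proved that, for all large $n$, some body of constant width $2$ in $\mathbb R^n$ has volume less than $0.9^n$ times that of the unit ball. We give a one-page proof that evaluates no integrals. We cover their body by $n$ sets, each obtained from a ball by stretching the positive and negative coordinates by different factors. The only tools are the Cauchy–Schwarz inequality and the binomial theorem.

## 1. Introduction

A convex body in $\mathbb R^n$ has *constant width* $w$ if its orthogonal projection onto every line has length $w$. The unit ball $B$ has constant width $2$. Schramm [5] proved that every body of constant width $2$ has volume at least
$$\Big(\sqrt{3+\tfrac2{n+1}}-1\Big)^n\operatorname{Vol}(B).$$
He asked whether such a body can be exponentially smaller than $B$. Arman, Bondarenko, Nazarov, Prymak and Radchenko answered this question.

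**Theorem** ([1, Theorem 1]). *For every sufficiently large $n$, there is a body $M\subset\mathbb R^n$ of constant width $2$ with $\operatorname{Vol}(M)<0.9^n\operatorname{Vol}(B)$.*

**Previous proofs.** The proof in [1] defines $M$ as an intersection of balls, derives an explicit description of it, and bounds its diameter using a planar Reuleaux triangle. The volume is then estimated in four stages:

1. Polar coordinates in $\mathbb R^k\times\mathbb R^{n-k}$ reduce the volume in each orthant to a double integral, with two orthants treated separately.
2. The domain of integration is enlarged to a triangle.
3. The resulting beta integral is evaluated.
4. The product of the volumes of balls of dimensions $k$ and $n-k$ is compared with the volume of an $n$-dimensional ball.

Optimizing the triangle replaces $0.9$ by any number larger than $0.89071\ldots$. To my knowledge this is still the best constant known.

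The later paper [2] obtains small bodies with the symmetries of a simplex, and quotes the volume estimate from [1]. Hall, Prymak and Sujsuntinukul [3] prove a spherical analogue. They also reduce to double integrals, which they estimate by Stirling's formula. I know of no earlier proof that avoids these integrals.

**What is new.** The contribution of this note is the volume estimate. We cover the body by $n$ sets of equal volume, and this volume is given exactly by the binomial theorem. Stages 1, 3 and 4 disappear, and stage 2 becomes one application of Cauchy–Schwarz. The result, valid for every $n\ge1$, is
$$\operatorname{Vol}(M)\le e\,n\,\big(6-3\sqrt3\big)^{n/2}\operatorname{Vol}(B). \tag{1}$$
Since $\sqrt3>1.73$, we have $6-3\sqrt3<0.81=0.9^2$. So (1) gives the bound in the Theorem for all large $n$.

The body is that of [1], and so are the chords used in Step 1 below. We define the body by a single inequality, from which the diameter bound follows in two lines. That computation is a Euclidean counterpart of the one in [3, §3.1]. No result from these papers is assumed.

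Section 2 is the whole proof. Section 3 shows that the same method gives the two refinements of the Theorem stated in [1].

## 2. The proof

For $x\in\mathbb R^n$, let $x_+$ and $x_-$ be the vectors with coordinates $\max(x_i,0)$ and $\max(-x_i,0)$. Then $x=x_+-x_-$ and $|x|^2=|x_+|^2+|x_-|^2$. Put $M=\sqrt2\,K$, where
$$K=\big\{x:\ |x|^2+2|x_-|\le1\big\}=\big\{x:\ |x_+|^2+(1+|x_-|)^2\le2\big\}.$$
The function $x\mapsto|x_-|$ is convex, being the distance to the convex set $[0,\infty)^n$. So $K$ is a closed convex subset of $B$ with $0$ in its interior.

### Step 1. $K$ has constant width $\sqrt2$

Let $x,y\in K$. Since $|x_+|,|y_+|\le1$,
$$-x\cdot y\le x_-\cdot y_++x_+\cdot y_-\le|x_-|+|y_-|,$$
and therefore
$$|x-y|^2\le\big(|x|^2+2|x_-|\big)+\big(|y|^2+2|y_-|\big)\le2.$$
So every width of $K$ is at most $\sqrt2$.

Conversely, let $|z|=\sqrt2$. Replacing $z$ by $-z$ if necessary, assume $|z_-|\ge1$. The unit vector $y=z_-/|z_-|$ has no negative coordinates, so $y\in K$. The point
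$$x=y+z=z_+-(|z_-|-1)\,y$$
has $|x_+|=|z_+|$ and $1+|x_-|=|z_-|$, so $x\in K$ too. Since $x-y=z$, the width of $K$ in the direction of $z$ is at least $\sqrt2$.

Thus $K$ has constant width $\sqrt2$, and $M$ has constant width $2$.

### Step 2. Stretched balls

For $a,b>0$, let
$$E(a,b)=\Big\{x:\ \frac{|x_+|^2}{a^2}+\frac{|x_-|^2}{b^2}\le1\Big\}.$$
This set is obtained from $B$ by multiplying positive coordinates by $a$ and negative coordinates by $b$. Each orthant contains a fraction $2^{-n}$ of the volume of $B$. In an orthant with $k$ positive coordinates, the stretching multiplies volume by $a^kb^{n-k}$. Hence
$$\frac{\operatorname{Vol}(E(a,b))}{\operatorname{Vol}(B)}=2^{-n}\sum_{k=0}^n\binom nk a^kb^{n-k}=\Big(\frac{a+b}2\Big)^n. \tag{2}$$

### Step 3. $K$ is covered by $n$ stretched balls

Let $\ell=3-\sqrt3$ and $\delta=\ell/n$. Given $x\in K$, put $p=\sqrt{3/2}\,|x_+|$ and $q=\sqrt3\,|x_-|$. By Cauchy–Schwarz,
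$$p+q+\sqrt3=\sqrt{\tfrac32}\,|x_+|+\sqrt3\,(1+|x_-|)\le\sqrt{\tfrac32+3}\cdot\sqrt2=3,$$
so $p+q\le\ell=n\delta$.

Choose $j\in\{1,\dots,n\}$ with $(j-1)\delta\le p\le j\delta$, and set $a_j=j\delta$ and $b_j=(n+1-j)\delta$. Then $p\le a_j$ and $q\le b_j$, so
$$\frac{|x_+|^2}{a_j^2}+\frac{|x_-|^2}{b_j^2}=\frac23\cdot\frac{p^2}{a_j^2}+\frac13\cdot\frac{q^2}{b_j^2}\le1.$$
Thus the $n$ sets $E(a_1,b_1),\dots,E(a_n,b_n)$ cover $K$. Each has $a_j+b_j=(1+\frac1n)\ell$, so (2) gives
$$\frac{\operatorname{Vol}(M)}{\operatorname{Vol}(B)}\le(\sqrt2)^n\cdot n\Big(1+\frac1n\Big)^n\Big(\frac\ell2\Big)^n\le e\,n\Big(\frac{\ell}{\sqrt2}\Big)^n.$$
Since $\ell^2/2=6-3\sqrt3$, this is (1). The Theorem is proved. $\qquad\blacksquare$

## 3. Two complements

Neither of the following is needed for the Theorem.

### The optimized constant

The weights $\frac23,\frac13$ in Step 3 were chosen for easy arithmetic. More generally, take $c,d>0$ with $c^2+d^2=1$, and put $p=|x_+|/c$ and $q=|x_-|/d$. For $x\in K$, Cauchy–Schwarz gives $p+q+\frac1d\le\frac{\sqrt2}{cd}$. The rest of Step 3 applies with $\ell=\frac{\sqrt2-c}{cd}$ and weights $c^2,d^2$. It yields
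$$\operatorname{Vol}(M)\le e\,n\,\sigma^n\operatorname{Vol}(B),\qquad \sigma=\frac{2-\sqrt2\,c}{2cd}. \tag{3}$$
For $c^2=\frac57$ and $d^2=\frac27$, we get $\sigma=\frac7{\sqrt{10}}-\frac{\sqrt7}2<0.8908$.

In fact (3) recovers the optimized constant of [1] in full. That constant is $s/2=0.89071\ldots$, where $s$ is the minimum of $\sqrt{\alpha^2+\beta^2}$ over all $\alpha,\beta>0$ satisfying
$$\alpha(\beta+\sqrt2)\ge2\sqrt{\alpha^2+\beta^2}.$$
For a minimizing pair, take $c=\alpha/s$ and $d=\beta/s$. The constraint becomes $s\,cd\ge2-\sqrt2\,c$, which says that $\sigma\le s/2$. So the shorter proof loses nothing in the exponential rate. Only the prefactor changes, from $n+1$ in [1] to $en$ here.

### All dimensions $n\ge2$

Schramm's question, as stated in [4, Problem 3.4], asks for one $\varepsilon>0$ such that the volume ratio can be made at most $(1-\varepsilon)^n$ in every dimension $n\ge2$. Given the Theorem, only finitely many dimensions remain. It therefore suffices to show that $\operatorname{Vol}(M)<\operatorname{Vol}(B)$ for each $n\ge2$. In [1] this is deduced from the equality case of the isodiametric inequality. It also follows from (2).

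Let $b=\sqrt2-1$, so that $b^{-2}=1+2/b$. Whenever $|x_-|\le b$,
$$|x_+|^2+\frac{|x_-|^2}{b^2}=|x|^2+\frac{2|x_-|^2}{b}\le|x|^2+2|x_-|,$$
and the inequality is strict if $0<|x_-|<b$. Every $x\in K$ has $|x_-|\le b$, so $K\subset E(1,b)$.

For $n\ge2$, the point $(\frac35,-\frac45b,0,\dots,0)$ lies on the boundary of $E(1,b)$. By the strict inequality, it is not in $K$. Since $K$ is closed, it also misses a nonempty open subset of $E(1,b)$ near this point. Hence
$$\operatorname{Vol}(M)<(\sqrt2)^n\Big(\frac{1+b}2\Big)^n\operatorname{Vol}(B)=\operatorname{Vol}(B).$$
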